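\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\def\PROB{{\mathbb P}}
\def\EXP{{\mathbb E}}
\def\IND{{\mathbb I}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\F{{\mathcal F}}
\def\eps{\varepsilon}

\begin{document}
\title{Exact consistency conditions for the Kozachenko-Leonenko estimate, and the impossibility of universal entropy estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H_n$ be the Kozachenko-Leonenko estimate of the differential entropy $H(f)$ of a random vector $X$ in $\R^d$.
Assuming only that $H(f)$ is finite, we give necessary and sufficient conditions for $H_n\to H(f)$ almost surely, in $L_p$ for each $1\le p<\infty$, and in probability.
Almost sure convergence holds if and only if $\EXP\{\ln(1+\|X\|)\}<\infty$, and mean square convergence if and only if $\EXP\{\ln^2(1+\|X\|)\}<\infty$.
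We also settle a problem of Devroye and Gy\"orfi: no estimate is consistent for all densities of finite entropy.
More precisely, on the class of such densities with a prescribed law of the integer part $\lfloor X\rfloor$, a consistent estimate exists if and only if this law has finite Shannon entropy.
One truncated version of $H_n$ works for all these laws at once.
\end{abstract}

{\sc Index terms}: differential entropy, nearest neighbor estimate, strong consistency, weak consistency, universal consistency

\section{Introduction}

Let $X$ take values in $\R^d$ and have density $f$. Its differential entropy is
\begin{equation*}
H(f)=-\int f(x)\ln f(x)dx ,
\end{equation*}
and we call it finite when $\int f|\ln f|<\infty$.
We wish to recover $H(f)$ from independent copies $X_1,\dots,X_n$ of $X$, with no assumption on the smoothness of $f$ or on its support.

Fix an integer $k\ge1$. For $n>k$, let $R_{n,i}$ be the Euclidean distance from $X_i$ to its $k$-th nearest neighbor among the other $n-1$ data points, and put
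\begin{equation}
\label{NN}
H_n=\frac1n\sum_{i=1}^n\ln\big((n-1)v_dR_{n,i}^d\big)-\psi(k).
\end{equation}
Here $v_d$ is the volume of the unit ball and $\psi=\Gamma'/\Gamma$, so that $-\psi(1)$ is Euler's constant.
The case $k=1$ is due to Kozachenko and Leonenko \cite{KoLe87}; for general $k$ see Singh et al.\ \cite{SiMiHnFeDe03}.
Other estimates are surveyed by Beirlant et al.\ \cite{BeDuGyvdM97}.
Under smoothness assumptions, much is known about the rate of convergence of (\ref{NN}) and its variants
(Tsybakov and van der Meulen \cite{TsvM96};
Delattre and Fournier \cite{DeFo17};
Jiao, Gao and Han \cite{JiGaHa18};
Berrett, Samworth and Yuan \cite{BeSaYu19}),
and about minimax rates (Han et al.\ \cite{HaJiWeWu20}).

Less is known for arbitrary densities. The following results concern $k=1$.
Biau and Devroye \cite{BiDe15} obtained weak consistency for bounded $X$ with $\int f\ln^2(f+1)<\infty$.
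Bulinski and Dimitrov \cite{BuDi19} obtained mean square consistency when $\ln\|X_1-X_2\|$ has somewhat more than two moments, and small powers of two maximal functions associated with $f$ are integrable.
The work closest to ours is that of Devroye and Gy\"orfi \cite{DeGy21}.
For finite $H(f)$, they showed that $H_n$ is consistent in $L_1$ exactly when
\begin{equation}
\label{llog}
\EXP\{\ln^+\|X\|\}<\infty .
\end{equation}
(We write $\ln^+a=\max\{\ln a,0\}$ and $\ln^-a=\ln^+(1/a)$.)
They proved strong consistency for bounded $X$, and gave one density for which weak consistency fails.

Devroye and Gy\"orfi also asked whether some estimate is consistent for every $f$ of finite entropy.
They conjectured that deterministic partitions cannot achieve this, and guessed that data-dependent partitions can.
For discrete distributions the plug-in estimate is universally consistent (Antos and Kontoyiannis \cite{AnKo01}).
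The known negative results exclude universal rates of convergence \cite{AnKo01} or confidence bounds (Pichler, Piantanida and Koliander \cite{PiPiKo20}), but not consistency.

We determine exactly when $H_n$ is consistent in the strong, $L_p$ and weak senses, for every $k$ and $d$.
We then answer the question on universal consistency in the negative, and show that no estimate can get by with a weaker moment condition than (\ref{llog}).
Section 2 contains the statements, and Section 3 the proofs.

\section{Consistency results}

The first theorem has the form of Kolmogorov's strong law and its converse. It applies to every density.

\begin{theorem}
\label{strong}
{\rm (a)} If (\ref{llog}) holds, then $H(f)$ exists in $[-\infty,\infty)$ and $H_n\to H(f)$ a.s.

{\rm (b)} If (\ref{llog}) fails, then $\limsup_n|H_n|=\infty$ a.s. If, in addition, $H(f)$ is finite, then $\liminf_nH_n\ge H(f)$ and $\limsup_nH_n=\infty$ a.s.
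\end{theorem}

For finite $H(f)$, strong consistency and $L_1$ consistency are therefore equivalent.
The next theorem covers all $L_p$ norms. The case $p=k=1$ is the theorem of \cite{DeGy21} quoted above.

\begin{theorem}
\label{Lp}
Let $H(f)$ be finite, let $1\le p<\infty$, and let $\Delta$ be the diameter of $\{X_1,\dots,X_{k+1}\}$. Then $\EXP\{|H_n-H(f)|^p\}\to0$ if and only if
\begin{equation}
\label{diam}
\EXP\{|\ln\Delta|^p\}<\infty .
\end{equation}
If (\ref{diam}) fails, then $\EXP\{|H_n|^p\}=\infty$ for all $n>k$.
For $p\le k+1$, and in particular for $p=2$, condition (\ref{diam}) is equivalent to
\begin{equation}
\label{plog}
\EXP\{(\ln^+\|X\|)^p\}<\infty .
\end{equation}
\end{theorem}

Mean square consistency thus does not require $\int f\ln^2f<\infty$, although without this condition the average $-\frac1n\sum_i\ln f(X_i)$, which uses the true density, has infinite variance.
The exponent $k+1$ is the best possible. Indeed, the density proportional to $x^{-1}(\ln x)^{-2}(\ln\ln(1/x))^{-2}$ on $(0,e^{-e})$ has bounded support and finite entropy.
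For it, $\PROB\{X<e^{-t}\}$ is of order $1/(t\ln^2t)$, and $\PROB\{\Delta<e^{-t}\}\ge\PROB\{X<e^{-t}\}^{k+1}$. So (\ref{diam}) fails for every $p>k+1$.

\bigskip

We turn to weak consistency.
Write $\mu$ for the law of $X$, $\lambda$ for Lebesgue measure and $B(x,r)$ for the closed ball of radius $r$ about $x$. For $0<u<1$ and $n\ge2$, set
\begin{equation*}
\rho_u(x)=\min\{r:\mu(B(x,r))\ge u\},
\qquad
\tilde f_n(x)=\frac1{nv_d\rho_{1/n}(x)^d}.
\end{equation*}
Thus $\tilde f_n(x)$ is the average of $f$ over the smallest ball about $x$ having probability $1/n$. It is not random.

\begin{theorem}
\label{weak}
Let $H(f)$ be finite. Then $H_n\to H(f)$ in probability if and only if
\begin{equation}
\label{crit}
-\int f(x)\ln\max\{\tilde f_n(x),e^{-n}\}dx\to H(f).
\end{equation}
In particular, weak consistency does not depend on $k$.
\end{theorem}

To compare (\ref{crit}) with tail conditions, consider the cubes $Q_j=j+[0,1)^d$, $j\in\Z^d$.
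For a probability vector $\pi=(\pi_j)_{j\in\Z^d}$, let $H(\pi)=-\sum_j\pi_j\ln\pi_j$, and let $\F(\pi)$ be the class of densities of finite entropy with $\mu(Q_j)=\pi_j$ for all $j$.
In other words, $\pi$ is the law of $\lfloor X\rfloor$.
Condition (\ref{llog}) depends only on $\pi$. It implies $H(\pi)<\infty$, by Gibbs' inequality with weights proportional to $(1+\|j\|)^{-d-1}$.

\begin{theorem}
\label{tails}
{\rm (a)} If $H(f)$ is finite and $H_n\to H(f)$ in probability, then
\begin{equation}
\label{weaktail}
\lim_{t\to\infty}t\,\PROB\{\ln\|X\|>t\}=0 .
\end{equation}

{\rm (b)} For each function $\eps(t)$ tending to $0$, there is a density on $\R$ of finite entropy for which $H_n$ is weakly consistent and $t\,\PROB\{\ln|X|>t\}\ge\eps(t)$ for all large $t$.

{\rm (c)} For $d=1$, there are $\pi$ with $H(\pi)=\infty$ and $f\in\F(\pi)$ for which $H_n$ is weakly consistent.
\end{theorem}

By part (c), weak consistency of $H_n$ does not imply strong consistency.

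\bigskip

Finally, we allow arbitrary estimates, that is, arbitrary sequences of measurable functions $T_n=T_n(X_1,\dots,X_n)$.
The positive half of the next theorem uses
\begin{equation*}
H_n^*=\frac1n\sum_{i=1}^n\ln\big((n-1)v_d\min\{R_{n,i},1\}^d\big)-\psi(k).
\end{equation*}
Truncation of the nearest neighbor distances goes back to \cite{TsvM96}, and the condition $H(\pi)<\infty$ is familiar from R\'enyi's work on quantization \cite{Ren59}.

\begin{theorem}
\label{univ}
{\rm (a)} If $H(\pi)<\infty$, then $H_n^*\to H(f)$ a.s.\ and in $L_{k+1}$ for every $f\in\F(\pi)$.

{\rm (b)} If $H(\pi)=\infty$, then no estimate is weakly consistent for all $f\in\F(\pi)$ with $f\le1$.
More precisely, suppose that
\begin{equation}
\label{onesided}
\PROB_g\{T_n>H(g)-1\}\to1\quad\mbox{for all }g\in\F(\pi)\mbox{ with }g\le1,
\end{equation}
where $\PROB_g$ refers to data drawn from $g$.
Then $\F(\pi)$ contains a uniform density $f=\IND_A$, so that $H(f)=0$, for which $\limsup_nT_n=\infty$ a.s.
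\end{theorem}

Part (b) solves the problem posed in \cite{DeGy21}. It confirms the conjecture on deterministic partitions, and it rules out data-dependent partitions as well.
The histogram estimates of Gy\"orfi and van der Meulen \cite{GyvdM87} have been described as strongly consistent whenever $H(f)$ is finite; by part (b), any such statement needs a further hypothesis.

Theorems \ref{tails}(c) and \ref{univ}(b) together give two densities with the same law of $\lfloor X\rfloor$, such that $H_n$ is weakly consistent for one and not for the other.
So (\ref{crit}) cannot be replaced by a condition on that law.
Among moment conditions, (\ref{llog}) is optimal for all estimates:

\begin{corollary}
\label{moment}
Let $w:[0,\infty)\to[0,\infty)$ be nondecreasing. There is an estimate that is weakly consistent for all densities of finite entropy with $\EXP\{w(\|X\|)\}<\infty$ if and only if
\begin{equation*}
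\liminf_{t\to\infty}\frac{w(t)}{\ln t}>0 .
\end{equation*}
In that case, $H_n$ is strongly consistent on the whole class.
\end{corollary}

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{strong}]
The notation and the three lemmas of this proof serve throughout the section. Let
\begin{equation*}
\bar f_r(x)=\frac{\mu(B(x,r))}{v_dr^d},\qquad U_{n,i}=\mu(B(X_i,R_{n,i})),
\end{equation*}
and
\begin{equation*}
\eta_{n,i}=\ln^-\bar f_{R_{n,i}}(X_i),\qquad \zeta_{n,i}=\ln^+\bar f_{R_{n,i}}(X_i).
\end{equation*}
For $\mu$-almost all $x$, the function $\bar f_r(x)$ is positive and continuous in $r>0$. By Lebesgue's differentiation theorem, it tends to $f(x)\in(0,\infty)$ as $r\downarrow0$.
We start from the decomposition used in \cite{BiDe15,DeGy21}:
\begin{equation}
\label{dec}
H_n=M_n+P_n-N_n,
\end{equation}
where
\begin{equation*}
M_n=\frac1n\sum_{i=1}^n\ln((n-1)U_{n,i})-\psi(k),\quad
P_n=\frac1n\sum_{i=1}^n\eta_{n,i},\quad
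N_n=\frac1n\sum_{i=1}^n\zeta_{n,i}.
\end{equation*}
Put $h_+=\EXP\{\ln^-f(X)\}$ and $h_-=\EXP\{\ln^+f(X)\}$. If one of them is finite, then $H(f)=h_+-h_-$.

For $k=1$, the strong law in the first lemma was obtained in \cite{DeGy21} by a different argument.

\begin{lemma}
\label{lemM}
For any density, $U_{n,i}$ is independent of $X_i$ and has the beta$(k,n-k)$ distribution.
The sequences $\ln(nU_{n,1})$ and $M_n$ are bounded in $L_q$ for each $q<\infty$, and $M_n\to0$ a.s.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemM}]
Given $X_i=x$, the variables $\mu(B(x,\|X_j-x\|))$, $j\ne i$, are independent and uniform on $[0,1]$, and $U_{n,i}$ is the $k$-th smallest of them.
This gives the first claim, as well as
\begin{equation*}
\PROB\{U_{n,i}\le u\}\le nu,\qquad \EXP\{nU_{n,i}\}=k,\qquad \EXP\{\ln U_{n,i}\}=\psi(k)-\psi(n).
\end{equation*}
Hence $\PROB\{|\ln(nU_{n,i})|>s\}\le(k+1)e^{-s}$, which gives the $L_q$ bounds. Also, $\EXP\{M_n\}=\ln(n-1)-\psi(n)\to0$.

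Define $M_n'$ like $M_n$, with $\max\{U_{n,i},n^{-4}\}$ in place of $U_{n,i}$. Then $\PROB\{M_n'\ne M_n\}\le n^{-2}$ and
\begin{equation*}
0\le\EXP\{M_n'-M_n\}=\int_0^\infty\PROB\{U_{n,1}<n^{-4}e^{-s}\}ds\le n^{-3}.
\end{equation*}
It therefore suffices to prove that $M_n'-\EXP\{M_n'\}\to0$ a.s.

We use Stone's cone argument \cite{Sto77}.
Take any points $x_1,\dots,x_n$, $n\ge k+2$, and fix $j$. For $i\ne j$, let $r_i$ be the $k$-th nearest neighbor distance of $x_i$ after $x_j$ is deleted.
Restoring $x_j$ alters this distance only if $\|x_i-x_j\|<r_i$.
Cover $\R^d$ by $\gamma_d$ cones with apex $x_j$, such that any two directions in one cone form an angle of at most $60$ degrees.
Suppose one cone contained $k+1$ points with $\|x_i-x_j\|<r_i$. The one farthest from $x_j$, say $x_i$, would then have the other $k$ within distance $\|x_i-x_j\|<r_i$, which is impossible.
So at most $k\gamma_d$ distances are altered.

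Consequently, moving one data point changes at most $2k\gamma_d+1$ terms of $M_n'$, and changes $M_n'$ by at most $b_n=4(2k\gamma_d+1)(\ln n)/n$.
The bounded difference inequality \cite{McD89} gives
\begin{equation*}
\PROB\{|M_n'-\EXP\{M_n'\}|>\eps\}\le2\exp\big(-2\eps^2/(nb_n^2)\big),
\end{equation*}
which is summable in $n$ for each $\eps>0$.
\end{proof}

Next we need the maximal inequality that follows from Besicovitch's covering theorem (Theorem 2.19 in Mattila \cite{Mat95}).
If $\sigma$ is a Radon measure and $\nu$ a finite Borel measure on $\R^d$, then
\begin{equation}
\label{max}
\sigma\left(\left\{x:\sup_{r>0}\frac{\nu(B(x,r))}{\sigma(B(x,r))}>t\right\}\right)\le\frac{c_d\,\nu(\R^d)}t,\qquad t>0,
\end{equation}
where $c_d$ depends on $d$ only.
Jiao, Gao and Han \cite{JiGaHa18} used such an inequality to bound the bias of $H_n$ on a compact domain.
To deal with unbounded support, we let $\nu$ be a weighted Lebesgue measure.

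\begin{lemma}
\label{lemmax}
{\rm (a)} If $h_-<\infty$, then $W(x)=\sup_{r>0}\ln^+\bar f_r(x)$ is $\mu$-integrable.

{\rm (b)} For any density there is a function $V\ge0$ such that $V(X)$ has finite moments of all orders and, for $\mu$-almost all $x$ and all $r>0$,
\begin{equation}
\label{V}
\ln^-\bar f_r(x)\le V(x)+(d+1)\ln(1+\|x\|+r).
\end{equation}

{\rm (c)} If $\pi_j=\mu(Q_j)$ and $H(\pi)<\infty$, then $\Psi(x)=\sup_{0<r\le1}\ln^-\bar f_r(x)$ is $\mu$-integrable.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemmax}]
(a) By (\ref{max}) with $\sigma=\lambda$ and $\nu=\mu$, for $t>0$,
\begin{align*}
\PROB\{W(X)>t\}
&\le\PROB\{f(X)>e^{t/2}\}+e^{t/2}\lambda(\{W>t\})\\
&\le\PROB\{2\ln^+f(X)>t\}+c_de^{-t/2}.
\end{align*}
Integrate over $t$.

(b) For a finite measure $\nu$, put $V_\nu(x)=\sup_{r>0}\ln^+[\nu(B(x,r))/\mu(B(x,r))]$.
By (\ref{max}) with $\sigma=\mu$, we have $\PROB\{V_\nu(X)>t\}\le c_d\nu(\R^d)e^{-t}$.
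Let $\nu$ have density $(1+\|y\|)^{-d-1}$. Then $v_dr^d\le(1+\|x\|+r)^{d+1}\nu(B(x,r))$, and (\ref{V}) holds with $V=V_\nu$.

(c) Let $\nu$ have density $\sum_j\pi_j\IND_{j+[-1,2]^d}$, so that $\nu(\R^d)=3^d$.
For $x\in Q_j$ and $r\le1$ we have $\nu(B(x,r))\ge\pi_jv_dr^d$. Therefore $\Psi\le V_\nu+\ln(1/\pi_j)$ on $Q_j$.
\end{proof}

With $Y=\max_{j\le k+1}\|X_j\|$, we have, for all $n>k$ and $i\le n$,
\begin{equation}
\label{RY}
R_{n,i}\le\|X_i\|+Y .
\end{equation}
This bound accounts for the range of $r$ in the third lemma.

\begin{lemma}
\label{lemLLN}
Let $F(x,r)\ge0$ be measurable. Assume that, for $\mu$-almost all $x$, it is continuous in $r>0$ and has a finite limit $F(x,0)$ as $r\downarrow0$. Then
\begin{equation*}
\liminf_n\frac1n\sum_{i=1}^nF(X_i,R_{n,i})\ge\EXP\{F(X,0)\}\quad\mbox{a.s.}
\end{equation*}
If $\Phi_c(x)=\sup_{0<r\le\|x\|+c}F(x,r)$ is $\mu$-integrable for every $c>0$, then the averages converge a.s.\ to $\EXP\{F(X,0)\}$, which is finite.
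\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemLLN}]
The first claim follows by applying the second to $\min\{F,t\}$ and letting $t\to\infty$. We prove the second.

A set of diameter at most $\delta$ contains at most $k$ points $X_i$ with $R_{n,i}>\delta$.
Every ball is covered by finitely many such sets, and the limiting fraction of data points outside a large ball is small. Hence
$\frac1n\sum_i\IND_{R_{n,i}>\delta}\to0$ a.s.\ for each $\delta>0$.

For $\delta\le c$, put $\omega_\delta(x)=\sup_{0<r\le\delta}|F(x,r)-F(x,0)|\le\Phi_c(x)$.
On the event $\{Y\le c\}$, (\ref{RY}) yields, for any $t>0$,
\begin{equation*}
|F(X_i,R_{n,i})-F(X_i,0)|\le\omega_\delta(X_i)+\Phi_c(X_i)\IND_{\Phi_c(X_i)>t}+t\IND_{R_{n,i}>\delta}.
\end{equation*}
The average of the right-hand side tends a.s.\ to $\EXP\{\omega_\delta(X)+\Phi_c(X)\IND_{\Phi_c(X)>t}\}$. By dominated convergence, this tends to $0$ as $\delta\downarrow0$ and $t\to\infty$.
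The strong law for $F(X_i,0)$ now gives the claim on $\{Y\le c\}$, and we let $c\to\infty$.
\end{proof}

Apply Lemma \ref{lemLLN} to $\ln^+\bar f_r(x)$ and to $\ln^-\bar f_r(x)$. For every density, we obtain
\begin{equation}
\label{NP}
N_n\to h_-\quad\mbox{and}\quad\liminf_nP_n\ge h_+\quad\mbox{a.s.}
\end{equation}
The first relation uses Lemma \ref{lemmax}(a) if $h_-<\infty$, and only the lower bound of Lemma \ref{lemLLN} if $h_-=\infty$.

{\sc Suppose that (\ref{llog}) holds.}
For $r\le\|x\|+c$, the right-hand side of (\ref{V}) is at most $V(x)+(d+1)\ln(1+c+2\|x\|)$, which is $\mu$-integrable.
By Lemma \ref{lemLLN}, $P_n\to h_+<\infty$ a.s. Together with (\ref{dec}), (\ref{NP}) and Lemma \ref{lemM}, this proves (a).

{\sc Suppose that (\ref{llog}) fails.}
Put $L_n=\ln^+\|X_n\|$. Since $\sum_n\PROB\{L_n>cn\}=\infty$ for each $c>0$, we have $\limsup_nL_n/n=\infty$ a.s.
Call $n$ a record time if $L_n/n>L_j/j$ for all $j<n$. Almost surely there are infinitely many record times, and $L_n/n\to\infty$ along them.
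At a record time, $L_j\le L_n-L_n/n$ for all $j<n$. So at all large record times,
\begin{equation*}
\max_{j<n}\|X_j\|\le\|X_n\|/4 .
\end{equation*}
The distance from $X_n$ to any earlier point then exceeds all distances between earlier points.
Hence $R_{n,i}=R_{n-1,i}$ for $i<n$, while $R_{n,n}\ge\|X_n\|/2$. From (\ref{NN}),
\begin{equation*}
nH_n-(n-1)H_{n-1}\ge d\ln R_{n,n}+\ln v_d-\psi(k)\ge dL_n-O(1).
\end{equation*}
Thus $|H_n|+|H_{n-1}|\to\infty$ along the record times.
If $H(f)$ is finite, then (\ref{dec}), (\ref{NP}) and Lemma \ref{lemM} give $\liminf_nH_n\ge H(f)$ a.s., and so $\limsup_nH_n=\infty$ a.s.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Lp}]
We have $\|X_1-X_2\|\le\Delta\le2Y$. Conditioning on $X_2$ in the lower bound, we see that $\EXP\{(\ln^+\Delta)^p\}<\infty$ is equivalent to (\ref{plog}).
The variable
\begin{equation*}
D=\ln^-\big(v_d(\Delta/2)^d\big)
\end{equation*}
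differs from $d\ln^-\Delta$ by a bounded amount. The last assertion of the theorem therefore follows once we show that
\begin{equation}
\label{Dmom}
h_-<\infty\quad\mbox{implies}\quad\EXP\{D^{k+1}\}<\infty .
\end{equation}
If $D>t>0$, then $\Delta<r$, where $v_dr^d=2^de^{-t}$.
In that case either $f(X_j)>e^{t/2}$ for all $j\le k+1$, or some $X_j$ lies in $\{f\le e^{t/2}\}\cap B(X_{j'},r)$, where $j'\le k+1$ is any fixed index other than $j$. Hence
\begin{equation*}
\PROB\{D>t\}\le\PROB\{2\ln^+f(X)>t\}^{k+1}+(k+1)2^de^{-t/2}.
\end{equation*}
Markov's inequality gives $t\PROB\{2\ln^+f(X)>t\}\le2h_-$, and so
\begin{equation*}
\int_0^\infty t^k\PROB\{2\ln^+f(X)>t\}^{k+1}dt\le(2h_-)^{k+1}.
\end{equation*}
This proves (\ref{Dmom}).

{\sc Sufficiency.}
Under (\ref{diam}), Theorem \ref{strong} gives $H_n\to H(f)$ a.s.
By Lemma \ref{lemM}, it remains to show that $P_n^p$ and $N_n^p$ are uniformly integrable.
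From (\ref{V}) and (\ref{RY}),
\begin{equation*}
P_n\le\frac1n\sum_{i=1}^n\big[V(X_i)+(d+1)\ln(1+2\|X_i\|)\big]+(d+1)\ln(1+Y).
\end{equation*}
By (\ref{plog}), the right-hand side converges in $L_p$. This takes care of $P_n$.

For $N_n$ we use the following bound. If $\Phi\ge0$ is $\mu$-integrable, then $e^t\le1+2t$ on $[0,1]$ gives
\begin{equation}
\label{expo}
\EXP\left\{\exp\left(\frac1n\sum_{i=1}^n\min\{\Phi(X_i),n\}\right)\right\}\le e^{2\EXP\{\Phi(X)\}}.
\end{equation}
Since $\zeta_{n,i}\le W(X_i)$, we have $N_n\le N_n'+N_n''$, where
\begin{equation*}
N_n'=\frac1n\sum_{i=1}^n\min\{W(X_i),n\},\qquad
N_n''=\frac1n\sum_{i=1}^n\zeta_{n,i}\IND_{\zeta_{n,i}>n}.
\end{equation*}
By (\ref{expo}), all moments of $N_n'$ are bounded in $n$.
Let $q=\max\{p,k+1\}$, so that $\EXP\{D^q\}<\infty$ by (\ref{diam}) and (\ref{Dmom}). We show that $N_n''\to0$ in $L_q$.

For $S\subset\{1,\dots,n\}$ of size $k+1$, let $D_S$ be the copy of $D$ computed from $X_j$, $j\in S$.
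If $S$ consists of $i$ and the indices of the $k$ nearest neighbors of $X_i$, then the corresponding diameter is at most $2R_{n,i}$, and
\begin{equation*}
\zeta_{n,i}\le\ln^-(v_dR_{n,i}^d)\le D_S .
\end{equation*}
Each $S$ arises in this way from at most $k+1$ indices $i$.
The number of nonzero terms in $N_n''$ is at most $Z=\sum_i\IND_{W(X_i)>n}$. By H\"older's inequality,
\begin{equation*}
(N_n'')^q\le\frac{k+1}{n^q}\sum_SZ^{q-1}D_S^q\IND_{D_S>n}.
\end{equation*}
Now $Z\le k+1+Z_S$, where $Z_S=\sum_{i\notin S}\IND_{W(X_i)>n}$ is independent of $D_S$ and satisfies $Z_S\le N_n'$.
So, with a constant $C$ not depending on $n$,
\begin{equation*}
\EXP\{(N_n'')^q\}\le Cn^{k+1-q}\,\EXP\{D^q\IND_{D>n}\}\to0 .
\end{equation*}
This proves sufficiency. For later use, note that the argument also shows that
\begin{equation}
\label{NUI}
N_n^{k+1}\mbox{ is uniformly integrable whenever }h_-<\infty .
\end{equation}

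{\sc Necessity.}
Fix $n>k$. Suppose first that (\ref{plog}) fails, and condition on $X_1,\dots,X_{n-1}$, which are a.s.\ distinct.
When $\|X_n\|$ is large, the distances $R_{n,i}$, $i<n$, are bounded away from $0$, and $R_{n,n}\ge\|X_n\|/2$.
So there is a finite $C=C(X_1,\dots,X_{n-1})$ such that $H_n\ge(d/n)\ln\|X_n\|-C$ whenever $\|X_n\|\ge C$.
The conditional expectation of $|H_n|^p$ is thus a.s.\ infinite.

Suppose next that (\ref{plog}) holds but $\EXP\{(\ln^-\Delta)^p\}=\infty$. As $R_{n,1}\le\Delta$,
\begin{equation*}
\sum_{i=1}^n\ln R_{n,i}\le-\ln^-\Delta+\sum_{i=1}^n\ln^+R_{n,i}.
\end{equation*}
The last sum is in $L_p$ by (\ref{RY}). Again $\EXP\{|H_n|^p\}=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
We first reduce both statements to statements about points far from the origin. Put
\begin{equation*}
\phi_u(x)=\ln^+\frac{v_d\rho_u(x)^d}u,\qquad\theta_n(x)=\min\{\phi_{1/n}(x),n\},
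\end{equation*}
and, for $K>0$,
\begin{equation*}
a_n(K)=\EXP\{\theta_n(X)\IND_{\|X\|>K}\},\qquad
P_n(K)=\frac1n\sum_{i=1}^n\eta_{n,i}\IND_{\|X_i\|>K}.
\end{equation*}
Let $\tau(K)=\EXP\{\IND_{\|X\|>K}\ln^-f(X)\}$, which tends to $0$ as $K\to\infty$.

We have $-\ln\max\{\tilde f_n,e^{-n}\}=\theta_n-\ln^+\tilde f_n$.
For $\mu$-almost all $x$, $\rho_{1/n}(x)\to0$, and so $\tilde f_n(x)\to f(x)$.
Moreover, $\ln^+\tilde f_n\le W$. Since $\rho_{1/n}(x)\le\|x\|+\rho_{1/2}(0)$, (\ref{V}) provides an integrable majorant of $\theta_n$ on $B(0,K)$.
By dominated convergence, the left-hand side of (\ref{crit}) equals $H(f)+a_n(K)-\tau(K)+o(1)$ for each $K$. Thus (\ref{crit}) is equivalent to
\begin{equation}
\label{A}
\lim_{K\to\infty}\limsup_na_n(K)=0 .
\end{equation}
Likewise, by (\ref{V}), the second part of Lemma \ref{lemLLN} applies to $\IND_{\|x\|\le K}\ln^-\bar f_r(x)$.
With Lemma \ref{lemM} and (\ref{NP}), it gives $H_n=H(f)+P_n(K)-\tau(K)+o(1)$ a.s. Thus weak consistency is equivalent to
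\begin{equation}
\label{B}
\lim_{K\to\infty}\limsup_n\PROB\{P_n(K)>\eps\}=0\quad\mbox{for all }\eps>0 .
\end{equation}

To compare (\ref{A}) and (\ref{B}) we use two facts.
First, given $X_i=x$, the distance $R_{n,i}$ a.s.\ avoids the countably many closed intervals on which $r\mapsto\mu(B(x,r))$ is constant. Hence $R_{n,i}=\rho_{U_{n,i}}(X_i)$ and $\eta_{n,i}=\phi_{U_{n,i}}(X_i)$ a.s.
Second, $\rho_u(x)$ increases with $u$, so
\begin{equation}
\label{mono}
\phi_u\le\phi_{u'}+\ln2\quad\mbox{if }u\le u'\le2u .
\end{equation}

{\sc (\ref{A}) implies (\ref{B}).}
Write $U=U_{n,1}$ and $m=\lfloor1/U\rfloor$, and fix an integer $m_0\ge2$.
If $U\le1/m_0$, then $m\ge m_0$ and $U\le1/m\le2U$. By (\ref{mono}),
\begin{equation*}
\min\{\eta_{n,1},n\}\le1+\max\{1,n/m\}\theta_m(X_1)\le1+(1+2nU)\theta_m(X_1).
\end{equation*}
Since $U$ is independent of $X_1$ and $\EXP\{nU\}=k$,
\begin{align*}
\EXP\{\min\{P_n(K),1\}\}
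&\le\EXP\{\min\{\eta_{n,1},n\}\IND_{\|X_1\|>K}\}\\
&\le n\PROB\{U>1/m_0\}+\PROB\{\|X\|>K\}\\
&\quad+(1+2k)\sup_{l\ge m_0}a_l(K).
\end{align*}
The first term on the right is at most $nm_0^2\EXP\{U^2\}=m_0^2k(k+1)/(n+1)$.
Letting $n$, $m_0$ and $K$ tend to infinity in this order, we obtain (\ref{B}).

{\sc (\ref{B}) implies (\ref{A}).}
Let $I_i$ be the indicator of $\{1\le nU_{n,i}\le2\}$. It is independent of $X_i$.
As $nU_{n,i}$ has a gamma limit law, $\EXP\{I_i\}\ge c$ for some $c>0$ and all large $n$. Consider
\begin{equation*}
\xi=\frac1n\sum_{i=1}^nI_i\theta_n(X_i)\IND_{\|X_i\|>K}.
\end{equation*}
By (\ref{mono}),
\begin{equation}
\label{xi}
\xi\le P_n(K)+\frac1n\sum_{i=1}^n\IND_{\|X_i\|>K}.
\end{equation}
With $a=a_n(K)$, we have $\EXP\{\xi\}\ge ca$.
Replacing each $I_i$ by $1$ makes the terms independent, and $\theta_n\le n$, so $\EXP\{\xi^2\}\le a+a^2$.
The Paley-Zygmund inequality gives
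\begin{equation*}
\PROB\{\xi\ge ca/2\}\ge\frac{c^2a}{4(1+a)}.
\end{equation*}
If (\ref{A}) fails, there is $\alpha>0$ with $\limsup_na_n(K)>\alpha$ for every $K$.
For all $K$ with $\PROB\{\|X\|>K\}<c\alpha/4$, (\ref{xi}) and the law of large numbers then yield
\begin{equation*}
\limsup_n\PROB\{P_n(K)>c\alpha/4\}\ge\frac{c^2\alpha}{4(1+\alpha)}.
\end{equation*}
So (\ref{B}) fails too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tails}]
(a) Put $G(t)=\PROB\{\ln\|X\|>t\}$. If (\ref{weaktail}) fails, then $tG(t)\ge\eps$ for some $\eps\in(0,1)$ and arbitrarily large $t$.
For such a $t$, let $j\ge0$ be the least integer with $G(t-j-1)\le2G(t-j)$.
Then $1\ge G(t-j)\ge2^j\eps/t$, so $j\le\log_2(t/\eps)$. For large $t$, the number $s=t-j$ therefore satisfies
\begin{equation*}
s\ge t/2,\qquad sG(s)\ge\eps/2,\qquad G(s-1)\le2G(s).
\end{equation*}
Let $n=\lfloor1/(3G(s))\rfloor$, which tends to infinity with $t$.
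If $\|x\|>e^s$, then $\mu(B(x,e^s/2))\le G(s-1)<1/n$. Hence $\rho_{1/n}(x)>e^s/2$, and $\phi_{1/n}(x)\ge s/2$ when $t$ is large.
For any fixed $K$ and all large $t$ of the above kind,
\begin{equation*}
a_n(K)\ge G(s)\min\{s/2,n\}\ge\eps/4 .
\end{equation*}
This contradicts (\ref{A}).

For (b) and (c), let $d=1$ and let $f$ be the indicator of $\bigcup_{j\ge0}[j,j+\pi_j)$, where $\pi$ is a probability vector with $\pi_0\ge1/2$. Then $H(f)=0$.
For $x\in[j,j+\pi_j)$ we always have $\rho_{1/n}(x)\le j+1$, and we have $\rho_{1/n}(x)\le1/n$ if $\pi_j\ge1/n$.
It follows that $a_n(K)\le\PROB\{|X|>K\}+s_n$, where
\begin{equation*}
s_n=\sum_{j:\,\pi_j<1/n}\pi_j\min\{n,\ln(2n(j+1))\}.
\end{equation*}
By (\ref{A}), $H_n$ is weakly consistent if $s_n\to0$.
In both examples below, all mass not otherwise assigned is put at $j=0$.

(b) Take $1/2\ge\delta_l\downarrow0$, and let $\pi_j=\delta_l2^{-l}$ for $j=2^{2^l}$, $l\ge1$.
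For $2^{l-1}\ln2\le t<2^l\ln2$ we have $tG(t)\ge\delta_l/3$. So $tG(t)\ge\eps(t)$ for large $t$, provided $\delta_l$ decreases slowly enough.
Fix $\beta\in(0,1)$. Splitting the sum according to whether $2^l\le\beta n$, we get
\begin{equation*}
s_n\le\frac1n\sum_{l:\,2^l\le\beta n}(\ln(4n)+2^l)+n\sum_{l:\,2^l>\beta n}\delta_l2^{-l}\le2\beta+o(1).
\end{equation*}
Hence $s_n\to0$.

(c) Put $m_1=16$, $m_{l+1}=2^{m_l^2}$ and $\eps_l=1/(l\ln m_l)$. Then $\eps_{l+1}\le\eps_l/2$ and $\sum_l\eps_l<1/2$.
Let $\pi_j=\eps_l/m_l$ for $m_l\le j<2m_l$. We have
\begin{equation*}
H(\pi)\ge\sum_l\eps_l\ln m_l=\sum_l\frac1l=\infty .
\end{equation*}
Let $l=l(n)$ be the least index with $m_l/\eps_l>n$; it tends to infinity with $n$.
The blocks before the $l$-th contribute nothing to $s_n$. Bounding the $l$-th block and the later ones separately, we find
\begin{equation*}
s_n\le\eps_l\ln\frac{4m_l^2}{\eps_l}+\frac{m_l}{\eps_l}\,2\eps_{l+1}
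=O\left(\frac1l\right)+O\left(\frac{\ln m_l}{m_l}\right)\to0 .\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{univ}]
(a) We have $H_n^*=M_n+\frac1n\sum_iF(X_i,R_{n,i})$, where
\begin{equation*}
F(x,r)=\ln\frac{v_d\min\{r,1\}^d}{\mu(B(x,r))}.
\end{equation*}
For $r\le1$, $F(x,r)=-\ln\bar f_r(x)$. For $r>1$, $\ln v_d\le F(x,r)\le F(x,1)$.
The positive and negative parts of $F$ thus satisfy
\begin{equation*}
0\le F^+(x,r)\le\Psi(x),\qquad0\le F^-(x,r)\le\ln^+\bar f_r(x)+|\ln v_d| .
\end{equation*}
By parts (a) and (c) of Lemma \ref{lemmax}, the second part of Lemma \ref{lemLLN} applies to both. Hence $H_n^*\to H(f)$ a.s.

The average of the negative parts is at most $N_n+|\ln v_d|$, so its $(k+1)$-st power is uniformly integrable by (\ref{NUI}).
Also $F(X_i,R_{n,i})\le\ln(v_d/U_{n,i})$, and therefore
\begin{equation*}
F^+(X_i,R_{n,i})\le\min\{\Psi(X_i),n\}+|\ln(nU_{n,i})|+|\ln v_d| .
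\end{equation*}
By (\ref{expo}) and Lemma \ref{lemM}, the average of the positive parts is bounded in every $L_q$, as is $M_n$. Convergence in $L_{k+1}$ follows.

(b) The idea is to spread a very small mass evenly over so many cubes that the entropy becomes large, and to wait until the estimate notices.
We then concentrate this mass on a set so fine that the change cannot be detected at that sample size.
The set is chosen at random, a device familiar from lower bounds in density estimation; see, e.g., Devroye \cite{Dev83}.

Assume (\ref{onesided}), which is implied by weak consistency on the class. Let $f_0$ be any $\{0,1\}$-valued member of $\F(\pi)$, and let $n_0=1$.
For $l=1,2,\dots$ we construct disjoint finite sets $J_l\subset\Z^d$, integers $n_l>n_{l-1}$, and $\{0,1\}$-valued densities $f_l\in\F(\pi)$ such that $f_l=f_{l-1}$ outside $C_l=\bigcup_{j\in J_l}Q_j$, and
\begin{equation}
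\label{ind}
\sum_{j\in J_l}\pi_j\le\frac{2^{-l}}{n_{l-1}},\qquad
\PROB_{f_l}\{T_{n_l}>l\}\ge1-2^{1-l}.
\end{equation}

Suppose that $l-1$ steps have been made.
As $\sum_j\pi_j$ converges and $\sum_j\pi_j\ln(1/\pi_j)$ diverges, there is a finite set $J_l$, disjoint from the earlier ones, that satisfies the first inequality of (\ref{ind}) and
\begin{equation*}
\sum_{j\in J_l}\pi_j\ln\frac1{\pi_j}\ge l+1 .
\end{equation*}
Let $g=\pi_j$ on $Q_j$ for $j\in J_l$, and $g=f_{l-1}$ outside $C_l$.
Then $g\le1$, and $H(g)$ equals the last sum, so $g\in\F(\pi)$. By (\ref{onesided}), there is $n_l>n_{l-1}$ with
\begin{equation*}
\PROB_g\{T_{n_l}>l\}\ge1-2^{-l}.
\end{equation*}

Cut each $Q_j$, $j\in J_l$, into $m=2^ln_l^2$ slabs by dividing the range of the first coordinate into equal intervals.
Regard the interval of a slab as a circle, and choose on it a uniformly rotated arc of relative length $\pi_j$. Do this independently for all slabs, and denote the whole choice by $\omega$.
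On $C_l$, let $f^\omega(x)=1$ if the first coordinate of $x$ is in the arc of its slab, and $f^\omega(x)=0$ otherwise. Outside $C_l$, let $f^\omega=f_{l-1}$.
Each $f^\omega$ is a $\{0,1\}$-valued member of $\F(\pi)$, and $\EXP_\omega\{f^\omega(x)\}=g(x)$ for all $x$.
By independence,
\begin{equation*}
\EXP_\omega\left\{\prod_{i=1}^{n_l}f^\omega(x_i)\right\}=\prod_{i=1}^{n_l}g(x_i)
\end{equation*}
unless two of the $x_i$ lie in the same slab.
Under $g$ each slab has probability at most $1/m$, so the exceptional set has probability at most $n_l^2/m=2^{-l}$.
Integrating over the part of $\{T_{n_l}>l\}$ outside this set, we obtain
\begin{equation*}
\EXP_\omega\big\{\PROB_{f^\omega}\{T_{n_l}>l\}\big\}\ge\PROB_g\{T_{n_l}>l\}-2^{-l}\ge1-2^{1-l}.
\end{equation*}
So (\ref{ind}) holds with $f_l=f^\omega$ for some $\omega$. This completes step $l$.

Each cube is modified at most once. Hence $f_l$ converges pointwise to a density $f=\IND_A\in\F(\pi)$.
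The densities $f$ and $f_l$ agree outside $\bigcup_{s>l}C_s$. By (\ref{ind}), this union has probability at most $2^{-l}/n_l$ under either of them. Therefore
\begin{equation*}
\PROB_f\{T_{n_l}>l\}\ge\PROB_{f_l}\{T_{n_l}>l\}-2^{-l}\ge1-3\cdot2^{-l}.
\end{equation*}
By the Borel-Cantelli lemma, under $f$ we have a.s.\ $T_{n_l}>l$ for all large $l$, whereas $H(f)=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{moment}]
If the limit inferior is positive, then $\EXP\{w(\|X\|)\}<\infty$ implies (\ref{llog}), and Theorem \ref{strong} applies.

If it is zero, choose $t_l\ge4\sqrt d$ with $\ln t_l\ge2^l$ and $w(t_l)\le2^{-l}\ln t_l$, $l\ge1$.
The ball $B(0,t_l)$ contains at least $t_l$ of the cubes $Q_j$. Let $\pi^{(l)}$ be the uniform distribution on the indices of the cubes it contains.
Let $\pi$ be the mixture that gives weight $1/\ln t_l$ to $\pi^{(l)}$, and the remaining weight to $j=0$.
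By concavity of the entropy,
\begin{equation*}
H(\pi)\ge\sum_l\frac{H(\pi^{(l)})}{\ln t_l}=\infty .
\end{equation*}
On the other hand, every $f\in\F(\pi)$ satisfies
\begin{equation*}
\EXP\{w(\|X\|)\}\le w(\sqrt d)+\sum_l\frac{w(t_l)}{\ln t_l}<\infty .
\end{equation*}
By Theorem \ref{univ}(b), no estimate is weakly consistent on the class.
\end{proof}

\end{document}
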